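\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
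\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[Uniqueness by noise for the $p$-Laplace system]{Uniqueness by noise for the evolutionary $p$-Laplace system with distributional potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the evolutionary $p$-Laplace system with a singular potential that is shifted along an irregular path. For bounded initial data, all $p>1$ and all dimensions, we prove that the shift restores uniqueness and stability, with no monotonicity assumption on the potential. If the path is a fractional Brownian motion with Hurst parameter $H\le 1/4$, the potential may be any distribution of H\"older regularity $\alpha>1-1/(2H)$, which is the Catellier--Gubinelli range for ordinary differential equations. We also treat deterministic paths with a regular local time.
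\end{abstract}
\maketitle

\section{Introduction}
Fix $T>0$, $p\in(1,\infty)$, $d,N\in\mathbb N$ and a bounded Lipschitz domain $\Omega\subset\R^d$. This paper is about uniqueness for the system
\begin{equation}\label{eq:main}
\begin{aligned}
\partial_t u-\Div S(\nabla u)&=b(u-w) &&\text{in }(0,T)\times\Omega,\\
u&=0 &&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)&=u_0 &&\text{in }\Omega .
\end{aligned}
\end{equation}
Here $u$ takes values in $\R^N$, $S(\xi)=\abs{\xi}^{p-2}\xi$, the potential $b$ is a singular vector field on $\R^N$ and $w:[0,T]\to\R^N$ is a continuous path. For $w=0$ both existence and uniqueness can fail, see Example~\ref{ex:main}.

\subsection*{Existence theory and monotonicity}
The oscillations of $w$ are recorded by the averaged field
\[
T^w_{s,t}b(y):=\int_s^t b(y-w_r)\dd r,\qquad T^w_tb:=T^w_{0,t}b .
\]
It is defined for every distribution $b$, and $T^w_tb=b*L_t$ if $w$ has a local time $L$. Bechtold and Wichmann \cite[Theorem 1.1]{BW23} constructed a solution of \eqref{eq:main} for $u_0\in L^2(\Omega)\cap W^{1,p}_0(\Omega)$ under the hypothesis
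\begin{equation}\label{eq:BW}
b\in L^{2q}(\R^N),\qquad L\in C^{0,\gamma}\big([0,T];W^{1,r'}(\R^N)\big),\qquad 1\le r\le q<\infty,\quad \gamma>\tfrac12 .
\end{equation}
For uniqueness they require in addition that $(b(y)-b(z))\cdot(y-z)\le0$. Within $L^{2q}(\R^N)$ this leaves only $b=0$, as we check in the Appendix. In \cite{BW24} they extended the existence theory to square integrable data, locally monotone operators and abstract Young drivers. There uniqueness is proved for additive and for linear multiplicative drivers, and the nonlinear case is left open.

The difficulty is the following. A sewing estimate for the $L^2$ distance of two solutions $u,\tilde u$ produces terms like $\abs{u_s-\tilde u_s}^2\abs{u_t-u_s}$, while the energy method controls time increments only in $L^2(\Omega)$. For $p\neq2$ there is no mild formulation to fall back on.

\subsection*{Zvonkin's transformation in a nutshell}
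For the ordinary equation $\dot y=b(y-w)$ with Brownian $w$, one removes the drift by a change of variables $\psi=\id+\chi$, where $\chi$ solves a Kolmogorov equation \cite{Zv74,FGP10}. Fractional Brownian motion is not Markovian, so we work directly with the flow $\Phi$ of the ordinary equation and set
\[
\chi_t(y)=\E\Big[\int_t^Te^{-\lambda(r-t)}\,b(\Phi_{t,r}(y)-w_r)\dd r\,\Big|\,\cF_t\Big].
\]
Averaging along a single trajectory gains about $1/(2H)$ derivatives. We show that $\chi$ gains about $1/H$ derivatives, with deterministic bounds. The reason is that, after a short waiting time, a translation of $y$ is a Cameron--Martin shift of the noise. So $\chi$ can be small in $C^3$ in a regime where the flow is only known to be slightly better than $C^1$.

\subsection*{Application to the $p$-Laplace system}
The map $\psi$ removes the potential, but it destroys the monotonicity of the $p$-Laplacian. The evolution of $\abs{\psi(u)-\psi(\tilde u)}^2$ contains an error of size
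\[
\norm{\chi}_{C^3}\,\abs{u-\tilde u}^2\big(\abs{\nabla u}+\abs{\nabla\tilde u}\big)^p,
\]
which is out of reach of Gronwall's lemma. A similar term is caused by curvature in the theory of harmonic maps, where J\"ager and Kaul \cite{JK79} compensated it by a convex weight. Following this idea we use the distance
\[
\abs{\psi(u)-\psi(\tilde u)}^2\big(1+\mu\abs{\psi(u)+\psi(\tilde u)}^2\big)
\]
with a small $\mu>0$. As long as the solutions are bounded, the weight creates a dissipation of exactly the form of the error. Boundedness of all solutions follows from a second use of $\psi$ and a De Giorgi iteration.

We write $\cC^\alpha=B^\alpha_{\infty,\infty}(\R^N)$ and consider a fractional and a pathwise setting.
\begin{itemize}
\item[(F)] $w$ is a fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$, and $b\in\cC^\alpha$ with $1-\frac1{2H}<\alpha<0$.
\item[(F+)] (F) holds and $\alpha>3-\frac1H$. \emph{This is automatic if $H\le\frac14$.}
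\item[(P)] $w$ is a deterministic continuous path, $b\in\bigcup_{\alpha<0}\cC^\alpha$, and for some $\gamma\in(\frac12,1)$ we have $T^wb\in C^{0,\gamma}([0,T];W^{1,\infty}(\R^N))$.
\item[(P+)] (P) holds and $T^wb\in C^{0,\gamma}([0,T];W^{4,\infty}(\R^N))$.
\end{itemize}
Let $[\![b]\!]$ denote the norm of $b$ in (F), respectively the norm of $T^wb$ in (P). In the pathwise setting all probabilistic notions are trivial. Our main result reads as follows.

\begin{theorem}[Well-posedness]\label{thm:main}
Let $p\in(1,\infty)$ and $d,N\geq 1$.
\begin{enumerate}
\item Assume \textup{(F+)} or \textup{(P+)} and let $u_0\in L^\infty(\Omega)$. Then \eqref{eq:main} has exactly one solution $u$ in the sense of Definition~\ref{def:sol}. It is the limit in probability, in $C([0,T];L^2(\Omega))\cap L^p(0,T;W^{1,p}_0(\Omega))$, of the solutions with mollified potential. In particular it is adapted to the completed filtration of $w$. For all $m<\infty$,
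\begin{equation}\label{eq:bounded}
\E\norm{u}^m_{L^\infty((0,T)\times\Omega)}\le C_m .
\end{equation}
If $\tilde u$ is the solution for a second pair $(\tilde u_0,\tilde b)$ satisfying the same assumptions, then for all $M<\infty$
\begin{equation}\label{eq:stab}
\E\Big[\mathbf 1_{\{\norm{u}_\infty\vee\norm{\tilde u}_\infty\le M\}}\sup_{t\le T}\norm{u_t-\tilde u_t}_{L^2(\Omega)}^2\Big]\le C_M\Big(\norm{u_0-\tilde u_0}_{L^2(\Omega)}^2+[\![b-\tilde b]\!]\Big).
\end{equation}
The constants depend on the initial data and the potentials only through an upper bound for their norms in $L^\infty(\Omega)$ and in \textup{(F+)} or \textup{(P+)}.
\item Assume only \textup{(F)} or \textup{(P)} and let $u_0\in L^2(\Omega)$. Then \eqref{eq:main} has a solution, in case \textup{(F)} on a suitable stochastic basis.
\end{enumerate}
\end{theorem}

Since $L$ has compact support, Young's inequality shows that \eqref{eq:BW} implies (P), and that \eqref{eq:BW} with $W^{4,r'}$ in place of $W^{1,r'}$ implies (P+). In the latter case the robustified solutions of \cite{BW23} with bounded initial datum are therefore unique, see Remark~\ref{rem:rob}. The following examples are verified in the Appendix.

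\begin{example}\label{ex:main}
Let $w$ be a fractional Brownian motion and $u_0\in L^\infty(\Omega)$.
\begin{enumerate}
\item Let $b(y)=-\abs{y}^{\eta-1}y\,\mathbf 1_{\{\abs y\le R_0\}}$ with $-N<\eta\le-1$ and $R_0>0$. Then \eqref{eq:main} is well-posed if
\[
H<\frac1{2-2\eta}.
\]
By \cite[Example 1.2]{BW23} there is no weak solution for $w=0$ and $u_0=0$. The same example gives existence, without uniqueness, for $\eta>-N/2$ and $H<1/((2-4\eta)\vee N)$. For $N=3$ and $\eta=-1$, existence for $H<1/6$ thus becomes well-posedness for $H<1/4$.
\item If $b$ is a finite vector measure, then \eqref{eq:main} is well-posed for $H<1/(2N+2)$.
\item If $b$ is bounded and measurable, then \eqref{eq:main} is well-posed for $H<1/3$. In contrast, for $N=1$ and $b(y)=y_+^\beta\wedge1$ with $0<\beta<1\wedge(p-1)$, the problem with $w=0$ and $u_0=0$ has more than one solution.
\end{enumerate}
\end{example}

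\begin{rem}
We do not prove uniqueness for unbounded initial data, under (P) alone, or in the range $1-\frac1{2H}<\alpha\le3-\frac1H$, which is non-empty only for $H>1/4$. In the fractional setting uniqueness holds among adapted processes and is not claimed path by path. Unlike \cite{BW23}, we do not assert $\partial_tu\in L^2$, since $b$ need not be a function.
\end{rem}

\subsection*{Remarks on the literature}
The closest works are \cite{BW23,BW24}. We know of no earlier uniqueness result for \eqref{eq:main} with $p\ne2$ that exploits the path $w$. The pathwise case of Theorem~\ref{thm:main}(2) is close to the existence result of \cite{BW24} and is included because it needs no extra work. Section~\ref{sec:energy} follows the strategy of that paper.

For ordinary equations the condition $\alpha>1-1/(2H)$ is due to Catellier and Gubinelli \cite{CG16}. See \cite{GG25} for flows and stability, and \cite{HP21} for the approach by local times. Below this threshold there are time-dependent drifts in the plane whose flow is unstable \cite{HR26}, whereas for drifts in Lebesgue spaces one can go further \cite{BLM26}. We make no claim of optimality for \eqref{eq:main}.

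Our proofs borrow the stochastic sewing argument of L\^e \cite{Le20}, a dyadic recursion in the spirit of Davie \cite{Da08}, and the idea of a De Giorgi iteration in probability \cite{HWW17}. Malliavin calculus was used for a fractional It\^o--Tanaka trick in \cite{CDR19}. Uniqueness of $p$-harmonic maps with small range was studied in \cite{FR13}.

\subsection*{Outline of the paper}
Section~\ref{sec:setup} fixes the notation and the notion of solution, and Section~\ref{sec:energy} contains the energy bounds. The map $\psi$ is built in Section~\ref{sec:zvonkin}. Section~\ref{sec:bounded} provides a chain rule and the bound \eqref{eq:bounded}. In Section~\ref{sec:limit} we prove uniqueness and pass to the limit. The Appendix contains the examples and three elementary lemmata, among them the pointwise inequality behind uniqueness.

\section{Mathematical setup}\label{sec:setup}
Let $I=[0,T]$ and $\Omega_T=I\times\Omega$. The constants in $\lesssim$ may always depend on $p,d,N,\Omega,T$ and on the exponents fixed below.

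\subsection*{Function spaces}
Subscripts $t$ and $x$ refer to $I$ and $\Omega$, and $(\cdot,\cdot)$ is the inner product of $L^2_x$. On $\R^N$ we write $\norm{g}_{C^k}=\sum_{j\le k}\norm{\nabla^jg}_\infty$, and $C^\infty_b$ is the space of smooth functions for which all these norms are finite. Let $P_\varepsilon$ be the convolution with the centered Gaussian of covariance $\varepsilon\,\Id$. For $\beta<0$ we use the norm $\norm{g}_{\cC^\beta}=\sup_{0<\varepsilon\le1}\varepsilon^{-\beta/2}\norm{P_\varepsilon g}_\infty$. For $\varepsilon$ in a bounded set,
\begin{equation}\label{eq:heat}
\norm{\nabla^kP_\varepsilon g}_\infty\lesssim\varepsilon^{(\beta-k)/2}\norm g_{\cC^\beta},\qquad\norm{\nabla g}_{\cC^{\beta-1}}\lesssim\norm g_{\cC^\beta}.
\end{equation}
For $u$ in $\mathbb X:=C_tL^2_x\cap L^p_tW^{1,p}_{0,x}$ put
\[
\cN(u):=\sup_{t\in I}\norm{u_t}_{L^2_x}^2+\norm{\nabla u}^p_{L^p(\Omega_T)}+[u]^2,\qquad
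[u]^2:=\sup_{0<h<T}\frac1h\int_0^{T-h}\norm{u_{t+h}-u_t}_{L^2_x}^2\dd t .
\]
We denote by $\norm\cdot_\sigma$ the Sobolev--Slobodeckij norm of $W^{\sigma,2}_tL^2_x$. For $\sigma\in(0,\frac12)$ we have $\norm u_\sigma^2\lesssim\cN(u)$ and $[K]+\norm K_{C_tL^2_x}\lesssim\norm K_{1-\sigma}$. Moreover, for $K\in W^{1,2}_tL^2_x$,
\begin{equation}\label{eq:dual}
\sup_{s\le t}\Big|\int_s^t(g_r,\partial_rK_r)\dd r\Big|\lesssim\norm g_\sigma\norm K_{1-\sigma}.
\end{equation}
This follows by extension to $\R$ and Plancherel's theorem, since indicators of intervals are uniformly bounded multipliers on $W^{\sigma,2}(\R)$. It also holds on $[h,T]$, uniformly in $h\le T/2$. The Steklov average $g^h_t=\frac1h\int_{t-h}^tg_r\dd r$, $t\in[h,T]$, does not increase these norms and preserves adaptedness.

\subsection*{The noise and the exponents}
In case (F), a \emph{stochastic basis} is a probability space with a filtration $(\cF_t)$ satisfying the usual conditions, an $(\cF_t)$-Brownian motion $B$ in $\R^N$ and an $\cF_0$-measurable continuous path $\bar w$, such that
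\begin{equation}\label{eq:MvN}
w_t=\bar w_t+\int_0^t\kk(t-r)\dd B_r,\qquad\kk(t)=c_Ht^{H-1/2}.
\end{equation}
This is the Mandelbrot--van Ness representation. The law of $\bar w$ plays no role below. The field $m^s_r=\bar w_r+\int_0^s\kk(r-\tau)\dd B_\tau$, $s\le r$, has a jointly continuous version, and $w-m^s$ is independent of $\cF_s$ on $[s,T]$.

We write $\E_s=\E[\,\cdot\,|\cF_s]$. For functions of $w|_{[s,T]}$ we always use the version obtained by freezing $m^s$ and integrating over $w-m^s$. It inherits continuity and differentiability in parameters, and $\cF_s$-measurable variables may be substituted for these parameters. We put $\norm X_{2|s}=(\E_s\abs X^2)^{1/2}$, where $\abs X$ is the Euclidean norm or the norm of $L^2_x$.

Let $b_n=\rho_n*b\in C_b^\infty$, where $(\rho_n)$ is a standard mollifier. In case (F) we lower $\alpha$ slightly, keeping the strict inequalities, so that $b_n\to b$ in $\cC^\alpha$, and we set
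\[
\gamma:=1+(\alpha-1)H\in(\tfrac12,1).
\]
Then (F+) means $\gamma>2H$. \emph{In case \textup{(P)} we set $H:=0$.} In both cases fix $\sigma\in(1-\gamma,\frac12)$ and $\vartheta\in(0,1)$ with $\gamma+\vartheta/2>1$. Define
\[
\abs f_*:=\norm f_{\cC^\alpha}\ \text{ in case (F)},\qquad\abs f_*:=\norm{T^wf}_{C^{0,\gamma}(I;C_b^{0,\vartheta}(\R^N))}\ \text{ in case (P)}.
\]
Thus $\abs b_*\lesssim[\![b]\!]$ and $\abs{b_n-b}_*\to0$. Mollification does not increase any of the norms of $b$ considered here.

\subsection*{Solution concept}
For $f\in C^\infty_b$ let $K^f_t(u)=\int_0^tf(u_r-w_r)\dd r$. The next two lemmata extend this expression to singular potentials.

\begin{lemma}\label{lem:sew}
Assume \textup{(F)}. Let $\beta\in(-\frac1{2H},0)$, $\nu\in(0,1]$ and $g\in C_b^\infty$. Let $\varphi$ be continuous and adapted with values in $\R^N$ or in $L^2_x$. For $[s,s+h]\subset I$ put $h_n=2^{-n}h$ and $t^n_i=s+ih_n$. Then
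\[
\Big\|\int_s^{s+h}g(\varphi_r-w_r)\dd r\Big\|_{2|s}\lesssim\norm g_{\cC^\beta}\Big(h^{1+\beta H}+\sum_{n\ge1}h_n^{1+(\beta-\nu)H}\sum_{i=1}^{2^n}\norm{\varphi_{t_i^n}-\varphi_{t^n_{i-1}}}_{2|s}^\nu\Big).
\]
\end{lemma}
\begin{proof}
Let $\norm g_{\cC^\beta}=1$ and $v(t)=\int_0^t\kk^2=ct^{2H}$. It\^o's formula gives
\[
g(y-w_r)=P_{v(r-s)}g(y-m^s_r)-\int_s^r\kk(r-\tau)\nabla P_{v(r-\tau)}g(y-m_r^\tau)\dd B_\tau .
\]
By \eqref{eq:heat} the integrand is bounded by $C(r-\tau)^{\beta H-1/2}$. We have $\beta H>-\frac12$ and $(\beta-\nu)H>-1$. So integration in $r$ and the stochastic Fubini theorem yield, for all $s<t$,
\begin{equation}\label{eq:frozen}
\begin{aligned}
\norm{T^w_{s,t}g(y)}_{2|s}&\lesssim(t-s)^{1+\beta H},\\
\abs{\E_s[T^w_{s,t}g(y)-T^w_{s,t}g(z)]}&\lesssim(t-s)^{1+(\beta-\nu)H}\abs{y-z}^\nu .
\end{aligned}
\end{equation}
Write $t_i=t_i^n$. The sums $\Sigma_n=\sum_{i<2^n}T^w_{t_i,t_{i+1}}g(\varphi_{t_i})$ converge boundedly to the integral in question, and
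\begin{equation}\label{eq:tele}
\Sigma_n-\Sigma_{n-1}=\sum_{i\text{ odd}}D_i,\qquad D_i=T^w_{t_i,t_{i+1}}g(\varphi_{t_i})-T^w_{t_i,t_{i+1}}g(\varphi_{t_{i-1}}).
\end{equation}
The first line of \eqref{eq:frozen} bounds $\Sigma_0$. It also bounds the sum of the orthogonal terms $D_i-\E_{t_i}D_i$ by $C2^{n/2}h_n^{1+\beta H}$, and these bounds add up to $Ch^{1+\beta H}$. The terms $\E_{t_i}D_i$ are bounded by the second line and Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:K}
Assume \textup{(F)} or \textup{(P)}. Let $f\in C_b^\infty$ and let $u$ be adapted with paths in $\mathbb X$. Then
\begin{equation}\label{eq:K}
\E\norm{K^f(u)}_{1-\sigma}^2\lesssim\abs f_*^2\,\big(1+\E\cN(u)\big)^\vartheta .
\end{equation}
\end{lemma}
\begin{proof}
With $K=K^f(u)$ we have
\[
\norm{K_{s+h}-K_s}_{2|s}\lesssim\abs f_*\Big(h^\gamma+\sum_{n\geq1}h_n^\gamma\sum_{i=1}^{2^n}\norm{u_{t^n_i}-u_{t^n_{i-1}}}_{2|s}^\vartheta\Big).
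\]
In case (F) this follows from Lemma~\ref{lem:sew} with $\beta=\alpha$ and $\nu=\vartheta$. In case (P) it follows directly from \eqref{eq:tele}. Now take the norm of $L^2(\PP\otimes\mathrm ds)$. Each term of the inner sum contributes at most $C(h_n\E\cN(u))^{\vartheta/2}$. Since $\gamma+\vartheta/2>1$, we get
\[
\int_0^{T-h}\E\norm{K_{s+h}-K_s}^2_{L^2_x}\dd s\lesssim\abs f_*^2\,h^{2\gamma}\big(1+\E\cN(u)\big)^\vartheta .
\]
As $1-\sigma<\gamma$, this bounds the Slobodeckij seminorm. The seminorm controls the norm because $K_0=0$ and $1-\sigma>\frac12$.
\end{proof}

Let $\mathbb K=\{K\in W^{1-\sigma,2}_tL^2_x:K_0=0\}$. If $\E\cN(u)<\infty$, then $K^b(u):=\lim_nK^{b_n}(u)$ exists in $L^2(\PP;\mathbb K)$. It is linear in $b$, does not depend on the mollifier and satisfies \eqref{eq:K}.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is an adapted process $u$ with paths in $\mathbb X$ and $\E\cN(u)<\infty$ such that, with $K=K^b(u)$, almost surely
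\begin{equation}\label{eq:weak}
(u_t-u_0,\xi)+\int_0^t\int_\Omega S(\nabla u_r):\nabla\xi\dd x\dd r=(K_t,\xi)\qquad\text{for all }t\in I,\ \xi\in W^{1,p}_{0,x}\cap L^2_x .
\end{equation}
\end{definition}

\begin{rem}\label{rem:rob}
In case (P), let $u\in C^{0,1/2}_tL^2_x$. By \eqref{eq:tele}, the dyadic Riemann sums of $T^w_{s,t}(b-b_n)(u_s)$ are bounded by $C\abs{b-b_n}_*$. Hence $K^b(u)$ is the sewing of the germ $T^w_{s,t}b(u_s)$, and every robustified solution in the sense of \cite{BW23} is a solution in our sense.
\end{rem}

\section{A priori bounds in the energy space}\label{sec:energy}
We first regard $K$ as given. The following lemma is a variant of the result on additive drivers in \cite{BW24}. Recall that, for $(\xi,\eta)\neq0$,
\begin{equation}\label{eq:S}
\begin{aligned}
(S(\xi)-S(\eta)):(\xi-\eta)&\gtrsim(\abs\xi+\abs\eta)^{p-2}\abs{\xi-\eta}^2,\\
\abs{S(\xi)-S(\eta)}&\lesssim(\abs\xi+\abs\eta)^{p-2}\abs{\xi-\eta}.
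\end{aligned}
\end{equation}

\begin{lemma}\label{lem:add}
For $u_0\in L^2_x$ and $K\in\mathbb K$, equation \eqref{eq:weak} has a unique solution $u=\Gamma(K)\in\mathbb X$. The map $\Gamma:\mathbb K\to\mathbb X$ is continuous, and $\cN(u)\lesssim\norm{u_0}_{L^2_x}^2+\norm K_{1-\sigma}^2$.
\end{lemma}
\begin{proof}
Let $u\in\mathbb X$ be a solution. Testing the increment of \eqref{eq:weak} with $u_{t+h}-u_t$ gives, for almost every $t$,
\[
\norm{u_{t+h}-u_t}_{L^2_x}^2\le2\norm{\nabla(u_{t+h}-u_t)}_{L^p_x}\int_t^{t+h}\norm{\nabla u_r}_{L^p_x}^{p-1}\dd r+\norm{K_{t+h}-K_t}_{L^2_x}^2 .
\]
Hence $[u]^2\le4\norm{\nabla u}_{L^p(\Omega_T)}^p+[K]^2$, and in particular $\cN(u)<\infty$. Let $\tilde u$ be a solution for $(\tilde u_0,\tilde K)$ and put $z=u-\tilde u$. Test the equation for $\partial_tz^h$ with $z^h$, apply \eqref{eq:dual} and let $h\to0$. This gives
\begin{equation}\label{eq:diff}
\sup_t\norm{z_t}_{L^2_x}^2+\int_{\Omega_T}(S(\nabla u)-S(\nabla\tilde u)):\nabla z\lesssim\norm{z_0}_{L^2_x}^2+\norm z_\sigma\norm{K-\tilde K}_{1-\sigma},
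\end{equation}
and uniqueness follows. The choice $\tilde u=0$ yields
\[
\cN(u)\lesssim\norm{u_0}_{L^2_x}^2+\cN(u)^{1/2}\norm K_{1-\sigma}+\norm K_{1-\sigma}^2,
\]
which implies the asserted bound. By this bound, \eqref{eq:diff} and \eqref{eq:S} (with H\"older's inequality if $p<2$), Cauchy sequences in $\mathbb K$ are mapped to Cauchy sequences in $\mathbb X$. Existence is classical for $K\in W^{1,2}_tL^2_x$ \cite{Li69} and follows in general by density.
\end{proof}

\begin{cor}\label{cor:energy}
Assume \textup{(F)} or \textup{(P)}. Every solution of \eqref{eq:main} satisfies $\E\cN(u)\le C(1+\norm{u_0}^2_{L^2_x})$, where $C$ depends on $b$ only through an upper bound for $\abs b_*$.
\end{cor}
\begin{proof}
Lemma~\ref{lem:add} and \eqref{eq:K} give $\E\cN(u)\lesssim\norm{u_0}_{L^2_x}^2+\abs b_*^2(1+\E\cN(u))^\vartheta$, and $\vartheta<1$.
\end{proof}

For the bounded Lipschitz potential $b_n$, Picard iteration yields a unique classical weak solution $u^n$, adapted to the filtration of $w$. By Lemma~\ref{lem:add} it is a solution in the sense of Definition~\ref{def:sol}. Hence $\sup_n\E\cN(u^n)<\infty$.

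\section{A Zvonkin map for the mollified problem}\label{sec:zvonkin}
In this section we assume (F) or (P+) and take $f=b_n$ for some $n$. Implicit constants may depend on an upper bound for the norm of $b$ in (F) or (P+), but not on $n$ or on the parameter $\lambda$. Constants that may depend on these are written $C_f$.

Let $\Phi_{s,t}$ be the flow of $\dot y=f(y-w_t)$, with the convention $\Phi_{s,t}=\id$ for $t\le s$. Bounds of the following type are known \cite{GG25,HP21}. We give a proof because we need them in conditional form.

\begin{lemma}\label{lem:flow}
Let $s\le t$ and $r\in[s,T]$. In case \textup{(F)} we have, for all $y$,
\[
\norm{\Phi_{s,r}(y)-\Phi_{t,r}(y)}_{2|s}\lesssim(t-s)^{\gamma+H}.
\]
In case \textup{(P+)} we have $\norm{\Phi_{s,t}-\id}_{C^3}+\norm{\Phi_{s,r}-\Phi_{t,r}}_{C^1}\lesssim(t-s)^\gamma$.
\end{lemma}
\begin{proof}
\emph{Case \textup{(F)}.} Fix $t_0$ and $y$, let $\varphi_r=\Phi_{t_0,r}(y)$ and consider only times in $[t_0,T]$. Let $D$ be the least constant such that $\norm{\varphi_t-\varphi_s}_{2|s}\le D(t-s)^{\gamma+H}$ almost surely whenever $0\le t-s\le h_0$. It is finite, since $f$ is bounded and $\gamma+H=1+\alpha H<1$. As $2\gamma>1$, Lemma~\ref{lem:sew} with $\beta=\alpha$ and $\nu=1$ gives $D\lesssim1+Dh_0^\gamma$. Choosing $h_0$ small and then splitting longer intervals, we obtain
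\begin{equation}\label{eq:phi}
\norm{\varphi_t-\varphi_s}_{2|s}\lesssim(t-s)^{\gamma+H}\qquad\text{for all }s\le t.
\end{equation}
Let $A_{s,t}=\int_s^t\nabla f(\varphi_r-w_r)\dd r$. Lemma~\ref{lem:sew} with $\beta=\alpha-1>-\frac1{2H}$ and \eqref{eq:phi} give $\norm{A_{s,t}}_{2|s}\lesssim(t-s)^\gamma$. Put $J_{s,t}=\nabla\Phi_{s,t}(\varphi_s)$ and $R_{s,t}=J_{s,t}-\Id-A_{s,t}$. For $s\le r\le t$ we have $J_{s,t}=J_{r,t}J_{s,r}$, and therefore
\[
R_{s,t}=R_{s,r}+R_{r,t}+(J_{r,t}-\Id)(J_{s,r}-\Id).
\]
Let $\omega(h)$ be the least almost sure bound for $\norm{R_{s,t}}_{2|s}$ over $t-s\le h$. Then $\omega(h)\le C_fh^2$. Conditioning on $\cF_r$ at the midpoint $r$ shows $\omega(2h)\le2\omega(h)+(\omega(h)+Ch^\gamma)^2$. By Lemma~\ref{lem:dyadic}, $\norm{J_{s,t}}_{2|s}\lesssim1$ on intervals of a fixed small length. By multiplicativity and the tower property this holds on all intervals.

Since $t_0$ and $y$ were arbitrary, $\norm{\Phi_{t,r}(y)-\Phi_{t,r}(z)}_{2|t}\lesssim\abs{y-z}$. For $r\ge t$ the claim follows by taking $z=\Phi_{s,t}(y)$ and using \eqref{eq:phi}. For $r\le t$ it is \eqref{eq:phi} itself.

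\emph{Case \textup{(P+)}.} Now let $R_{s,t}=\Phi_{s,t}-\id-T^w_{s,t}f$ and $\omega(h)=\sup_{t-s\le h}\norm{R_{s,t}}_{C^3}\le C_fh^2$. We have
\[
R_{s,t}=R_{s,r}+R_{r,t}\circ\Phi_{s,r}+\big((T^w_{r,t}f)\circ\Phi_{s,r}-T^w_{r,t}f\big).
\]
For $\phi$ in a bounded subset of $C^3$, the chain rule gives
\[
\norm{g\circ(\id+\phi)}_{C^3}\le(1+C\norm\phi_{C^3})\norm g_{C^3},\qquad\norm{g\circ(\id+\phi)-g}_{C^3}\lesssim\norm g_{C^4}\norm\phi_{C^3}.
\]
So $\omega(h)\le h^\gamma$ implies $\omega(2h)\le2\omega(h)+Ch^{2\gamma}$. Lemma~\ref{lem:dyadic} gives the bound for $\Phi_{s,t}-\id$ on short intervals, and composition extends it to all intervals. The other bound follows from $\Phi_{s,r}=\Phi_{t,r}\circ\Phi_{s,t\wedge r}$.
\end{proof}

We call an adapted process $Y$ on an interval $[t_0,T]$ \emph{regular} if it is absolutely continuous with values in $\R^N$ and $\E\int_{t_0}^T\abs{\dot Y_t}^2\dd t<\infty$.

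\begin{prop}\label{prop:Z}
For every $\lambda\ge1$ there are progressively measurable fields $\chi_t(y)\in\R^N$ and $Z_t(y)\in\R^{N\times N}$, with $\chi$ and all its $y$-derivatives continuous in $(t,y)$, such that the following holds.
\begin{enumerate}
\item[(a)] $\norm{Z_t}_{C^1}\lesssim1$, and $\norm{\nabla^k\chi_t}_\infty\lesssim\lambda^{-\gamma+(k-1)H}$ for $k=0,1,2$. Under \textup{(F+)} or \textup{(P+)} this holds also for $k=3$.
\item[(b)] $\E_s\abs{\nabla^k\chi_t(y)-\nabla^k\chi_s(y)}^2\lesssim t-s$ for $k=0,1$ and $s\le t$.
\item[(c)] With $\psi_t=\id+\chi_t$, every regular process satisfies
\[
\mathrm d\,\psi_t(Y_t)=\nabla\psi_t(Y_t)\big(\dot Y_t-f(Y_t-w_t)\big)\dd t+\lambda\chi_t(Y_t)\dd t+Z_t(Y_t)\dd B_t .
\]
\end{enumerate}
In case \textup{(P+)}, $Z=0$.
\end{prop}
\begin{proof}
Define
\[
F_t(y)=\int_t^Te^{-\lambda r}f(\Phi_{t,r}(y)-w_r)\dd r,\qquad\chi_t(y)=e^{\lambda t}\,\E_tF_t(y).
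\]
The field $F$ is $C^1$ in $t$ and smooth in $y$, with deterministic bounds $C_f$ on each of these derivatives. This and the continuity of $m^s_r$ give the asserted continuity of $\chi$. By the flow property,
\begin{equation}\label{eq:transport}
\partial_tF_t(y)+\nabla F_t(y)f(y-w_t)=-e^{-\lambda t}f(y-w_t),\qquad F_T=0 .
\end{equation}
For $t\le t'$ let $\Delta_r=\Phi_{t,r}-\Phi_{t',r}$. Integration by parts gives
\begin{equation}\label{eq:Fdiff}
F_t-F_{t'}=e^{-\lambda T}\Delta_T+\lambda\int_t^Te^{-\lambda r}\Delta_r\dd r .
\end{equation}

\emph{Step 1: \textup{(a)} in case \textup{(P+)}.} Apply Lemma~\ref{lem:flow} to \eqref{eq:Fdiff}. For $t'=T$ this gives $\norm{\chi_t}_{C^3}\lesssim\lambda^{-\gamma}$. For general $t'$ it gives $e^{\lambda t}\norm{F_t-F_{t'}}_{C^1}\lesssim(t'-t)^\gamma$. We set $Z=0$.

\emph{Step 2: \textup{(a)} in case \textup{(F)}.} Here Lemma~\ref{lem:flow} and \eqref{eq:Fdiff} give
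\begin{equation}\label{eq:Finc}
\norm{F_t(y)-F_{t'}(y)}_{2|t}\lesssim e^{-\lambda t}(t'-t)^{\gamma+H}.
\end{equation}
The displacement $\phi_r=\Phi_{t,r}(y)-y$ solves $\dot\phi=f(\phi-(w-y))$ with $\phi_t=0$. Hence $F_t(y)=\mathsf F_t(w-y)$ for a bounded functional $\mathsf F_t$ that depends only on the restriction of its argument to $[t,T]$. It is continuously Fr\'echet differentiable, and its derivative in a direction $g$ is bounded by $C_f\norm g_{L^1(t,T)}$. For $s<t$ put
\[
\zeta_{s,t}(y)=\nabla_z\,\E_s\mathsf F_t\big(w-y+z\,\kk(\cdot-s)\big)\big|_{z=0}.
\]
By \eqref{eq:MvN}, this is the conditional expectation of the Malliavin derivative of $F_t(y)$ with respect to $B$ at time $s$. The Clark--Ocone formula \cite[Proposition 1.3.14]{Nu06}, applied with $\bar w$ frozen, therefore reads
\begin{equation}\label{eq:CO}
(\E_t-\E_s)F_t(y)=\int_s^t\zeta_{r,t}(y)\dd B_r .
\end{equation}
Let $s<t<t'$. Put $\varepsilon_j=2^j(t-s)$ and $t_j=(s+\varepsilon_j)\wedge t'$, so that $t_{j+1}-t_j\le\varepsilon_j$. We apply Lemma~\ref{lem:CM} to each difference $\mathsf F_{t_j}-\mathsf F_{t_{j+1}}$, insert \eqref{eq:Finc} and sum over the $j\geq0$ with $\varepsilon_j<t'-s$. Whenever $\gamma-(k-1)H>0$, the result is
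\begin{align}
e^{\lambda s}\norm{\nabla^k\E_s(F_t-F_{t'})}_\infty&\lesssim\sum_je^{-\lambda\varepsilon_j}\varepsilon_j^{\gamma-(k-1)H}\lesssim\big((t'-s)\wedge\lambda^{-1}\big)^{\gamma-(k-1)H},\label{eq:sum1}\\
e^{\lambda s}\norm{\zeta_{s,t}-\zeta_{s,t'}}_{C^1}&\lesssim\sum_j\varepsilon_j^{\gamma-1/2}\lesssim(t'-s)^{\gamma-1/2}.\label{eq:sum2}
\end{align}
The condition on $k$ holds for $k\le2$, and for $k=3$ under (F+). Estimate \eqref{eq:sum1} extends to $t=s$ by continuity, and then $t'=T$ gives the bounds on $\chi$. By \eqref{eq:sum2}, the limit $Z_s:=\lim_{t\downarrow s}e^{\lambda s}\zeta_{s,t}$ exists in $C^1$. Since $\zeta_{s,T}=0$,
\begin{equation}\label{eq:zeta}
\norm{Z_s}_{C^1}+e^{\lambda s}\norm{\zeta_{s,t}}_{C^1}\lesssim1 .
\end{equation}

\emph{Step 3: \textup{(b)}.} If $\lambda(t-s)\ge1$, then (a) gives $\norm{\chi_t}_{C^1}+\norm{\chi_s}_{C^1}\lesssim(t-s)^\gamma$. Otherwise write
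\[
\chi_t-\chi_s=e^{\lambda t}(\E_t-\E_s)F_t+e^{\lambda t}\E_s(F_t-F_s)+(e^{\lambda(t-s)}-1)\chi_s .
\]
By Steps 1 and 2, the last two terms have $C^1$ norm at most $C(t-s)^\gamma$. The first term vanishes in case (P+). In case (F), it and its difference quotients in $y$ have conditional second moment at most $C(t-s)$, by \eqref{eq:CO} and \eqref{eq:zeta}.

\emph{Step 4: \textup{(c)}.} Let $X_t=F_t(Y_t)$. Then $\E_tX_t=e^{-\lambda t}\chi_t(Y_t)$, and by \eqref{eq:transport}
\[
\E_t\dot X_t=e^{-\lambda t}\Big(\nabla\chi_t(Y_t)\big(\dot Y_t-f(Y_t-w_t)\big)-f(Y_t-w_t)\Big).
\]
So (c) is equivalent to $\mathrm d\mathcal M_t=e^{-\lambda t}Z_t(Y_t)\dd B_t$ for $\mathcal M_t=\E_tX_t-\int_{t_0}^t\E_r\dot X_r\dd r$. This is trivial in case (P+). In case (F), \eqref{eq:CO} gives $\mathcal M_t-\mathcal M_s=\int_s^t\zeta_{r,t}(Y_s)\dd B_r+R_{s,t}$, where
\[
R_{s,t}=(\E_t-\E_s)\Big[F_t(Y_t)-F_t(Y_s)-\int_s^t\E_r\dot X_r\dd r\Big].
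\]
Along a partition the $R_{s,t}$ are orthogonal, and $\E\abs{R_{s,t}}^2\le C_f(t-s)\,\E\int_s^t(1+\abs{\dot Y_r}^2)\dd r$. Hence their sum tends to zero with the mesh. The sum of the stochastic integrals tends to $\int e^{-\lambda r}Z_r(Y_r)\dd B_r$, by \eqref{eq:zeta} and dominated convergence.
\end{proof}

\section{A chain rule and a priori bounds in $L^\infty$}\label{sec:bounded}
We keep the assumptions of Section~\ref{sec:zvonkin}, with $f=b_n$.

\subsection*{The chain rule}
Below $\by=(y^i)_i$ consists of one or two points of $\R^N$, and $\partial_i$ is the gradient in $y^i$.

\begin{definition}\label{def:adm}
Let $\Psi_t(\by)$ be an adapted real field such that $\Psi$, $\nabla\Psi$ and $\nabla^2\Psi$ are continuous in $(t,\by)$. Let $a_t(\by)$ and $c_t(\by)$ be progressively measurable and continuous in $\by$. We call $\Psi$ \emph{admissible}, with characteristics $(a,c)$ and constant $\Theta$, if
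\begin{enumerate}
\item[(i)] $\nabla\Psi_t(0)=0$, $\abs{\nabla^2\Psi}\le\Theta$ and $\abs\Psi+\abs a+\abs c\le\Theta(1+\abs\by^2)$;
\item[(ii)] $\E_s\abs{\nabla\Psi_t(\by)-\nabla\Psi_s(\by)}^2\le\Theta(1+\abs\by^2)(t-s)$ for $s\le t$;
\item[(iii)] for all regular processes $\mathbf Y=(Y^i)_i$,
\[
\mathrm d\,\Psi_t(\mathbf Y_t)=\sum_i\partial_i\Psi_t(\mathbf Y_t)\cdot\big(\dot Y^i_t-f(Y^i_t-w_t)\big)\dd t+a_t(\mathbf Y_t)\dd t+c_t(\mathbf Y_t)\dd B_t .
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chain}
Let $\Psi$ be admissible and let $\bu=(u^i)_i$ be solutions of \eqref{eq:main} with potentials $b^i$. Put $\cD=\sum_iS(\nabla u^i):\nabla[\partial_i\Psi(\bu)]$. Then
\begin{multline*}
\int_\Omega\Psi_t(\bu_t)\dd x+\int_0^t\!\!\int_\Omega\cD\dd x\dd r\\
=\int_\Omega\Psi_0(\bu_0)\dd x+\int_0^t\!\!\int_\Omega a_r(\bu_r)\dd x\dd r+\int_0^t\!\!\int_\Omega c_r(\bu_r)\dd x\dd B_r+\cR_t,
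\end{multline*}
where $\E\sup_t\abs{\cR_t}\le C\sum_i\abs{b^i-f}_*$. The constant depends only on upper bounds for $\Theta$ and $\E\cN(u^i)$.
\end{lemma}
\begin{proof}
Let $K^i=K^{b^i-f}(u^i)$. By \eqref{eq:weak}, the Steklov averages satisfy
\[
\partial_tu^{i,h}=\Div\,(S(\nabla u^i))^h+(f(u^i-w))^h+\partial_tK^{i,h}\qquad\text{on }[h,T].
\]
For almost every $x$ the process $u^{i,h}(x)$ is regular. We apply (iii) and integrate over $\Omega$. The stochastic Fubini theorem applies by (i), because $\sup_t\abs{\bu^h_t}\in L^2_x$. Again by (i), $g^i_t:=\partial_i\Psi_t(\bu^h_t)$ belongs to $W^{1,p}_{0,x}\cap L^2_x$ and is a valid test function. So the first term in (iii) contributes
\begin{multline}\label{eq:three}
\sum_i\int_h^t\Big(-\int_\Omega(S(\nabla u^i))^h:\nabla g^i\dd x\\
+\big((f(u^i-w))^h-f(u^{i,h}-w),g^i\big)+(g^i,\partial_rK^{i,h})\Big)\dd r .
\end{multline}
Let $h\to0$. Almost surely $\bu^h\to\bu$ uniformly in $L^2_x$, $\nabla\bu^h\to\nabla\bu$ in $L^p$, and $(S(\nabla u^i))^h\to S(\nabla u^i)$ in $L^{p'}$. Also $\nabla^2\Psi(\bu^h)\to\nabla^2\Psi(\bu)$ boundedly and in measure. Hence the first term in \eqref{eq:three} tends to $-\iint\cD$ and the second to zero. The terms with $\Psi$, $a$ and $c$ converge by continuity, quadratic growth and dominated convergence. All these limits are uniform in time, in probability. So the third term in \eqref{eq:three} converges as well, and we call its limit $\cR$.

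To bound it, split
\[
g^i_t-g^i_s=\big(\partial_i\Psi_t(\bu_t^h)-\partial_i\Psi_t(\bu^h_s)\big)+(\partial_i\Psi_t-\partial_i\Psi_s)(\bu^h_s).
\]
Since $\bu^h_s$ is $\cF_s$-measurable, (i) and (ii) give
\[
\E\norm{g_t^i-g_s^i}_{L^2_x}^2\le C\,\E\norm{\bu^h_t-\bu^h_s}_{L^2_x}^2+C(t-s).
\]
As $\sigma<\frac12$, we get $\E\norm{g^i}_\sigma^2\le C$ uniformly in $h$. Now use \eqref{eq:dual}, the Cauchy--Schwarz inequality, \eqref{eq:K} and Fatou's lemma.
\end{proof}

\subsection*{Boundedness of solutions}
The function $\abs{\psi_t}^2$ need not be convex at infinity. We repair this by using a different $\lambda$ on each dyadic annulus.

\begin{prop}\label{prop:bounded}
Assume \textup{(F)} or \textup{(P+)} and let $u_0\in L^\infty_x$. Then every solution satisfies \eqref{eq:bounded}, with $C_m$ depending on $u_0$ and $b$ only through upper bounds for their norms.
\end{prop}
\begin{proof}
\emph{Step 1: a convex Lyapunov function.} By a dyadic partition of unity write $1+\abs y^2=\sum_{j\ge0}Q_j(y)$. Here $Q_0$ is supported in $\{\abs y\le2\}$, $Q_j$ is supported in $\{2^{j-1}\le\abs y\le2^{j+1}\}$ for $j\geq1$, and $\abs{\nabla^kQ_j}\lesssim2^{(2-k)j}$. For $D\ge1$ let $\chi^j,\psi^j,Z^j$ be the fields of Proposition~\ref{prop:Z} for the parameter $\lambda_j$ given by $\lambda_j^{1/2-H}=2^jD$. Since $\gamma>\frac12$,
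\[
\norm{\chi^j_t}_{C^2}\lesssim(2^jD)^{-1},\qquad\lambda_j\norm{\chi^j_t}_\infty\lesssim2^jD .
\]
It follows that $\norm{Q_j\circ\psi^j_t-Q_j}_{C^2}\lesssim\norm{\nabla Q_j}_{C^2}\norm{\chi^j_t}_{C^2}\lesssim1/D$. For large $D$, the function $Q_j\circ\psi^j_t$ vanishes unless $1+\abs y$ is comparable to $2^j$. So we can fix $D$, independently of $n$, such that $V_t:=\sum_jQ_j\circ\psi_t^j$ satisfies
\begin{equation}\label{eq:V}
\abs y^2+\tfrac12\le V_t(y)\le\abs y^2+\tfrac32,\qquad\abs{\nabla V_t}^2\lesssim V_t,\qquad\Id\le\nabla^2V_t\le3\,\Id .
\end{equation}
By Proposition~\ref{prop:Z}(c) and It\^o's formula, $V$ satisfies (iii) with
\[
a^V=\sum_j\Big(\lambda_j\nabla Q_j(\psi^j)\chi^j+\tfrac12\nabla^2Q_j(\psi^j):Z^j(Z^j)^{\top}\Big),\qquad c^V=\sum_j\nabla Q_j(\psi^j)Z^j .
\]
Thus $\abs{a^V}\le\kappa V$ and $\abs{c^V}^2\le\kappa V$, with $\kappa$ independent of $n$. By Proposition~\ref{prop:Z}(b), the increments of both $V$ and $\nabla V$ satisfy the bound in (ii).

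Put $\ell_*=\norm{u_0}_\infty^2+2$. Let $G\in C^2(\R)$ be convex, with $G=0$ on $(-\infty,\ell_*]$ and $G''$ compactly supported. Then $G'$ is bounded and Lipschitz, and $G'(e^{-\kappa t}V_t(y))$ is constant for large $\abs y$. Therefore $\Psi_t=G(e^{-\kappa t}V_t)$ is admissible, with $\Theta$ depending on $G$ but not on $n$. Set $\phi=e^{-\kappa t}V_t(u_t(x))$. By It\^o's formula and \eqref{eq:V},
\[
a(u)\lesssim\phi\,G''(\phi),\qquad\abs{c(u)}^2\lesssim\phi\,G'(\phi)^2,\qquad\cD\gtrsim G'(\phi)\abs{\nabla u}^p,
\]
with constants independent of $G$. For the last bound note that $\cD=\abs{\nabla u}^{p-2}\sum_l\nabla^2\Psi(u)[\partial_{x_l}u,\partial_{x_l}u]$. Since $G(\phi_0)=0$, Lemma~\ref{lem:chain} yields
\begin{equation}\label{eq:DG}
\int_\Omega G(\phi_t)+\frac1C\int_0^t\!\!\int_\Omega G'(\phi)\abs{\nabla u}^p\le C\int_0^t\!\!\int_\Omega\phi\,G''(\phi)+\int_0^t\!\!\int_\Omega c(u)\dd x\dd B+\cR_t .
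\end{equation}
The stochastic integral is a martingale because $\E\cN(u)<\infty$. Moreover $\E\sup_t\abs{\cR_t}=o(1)$. Here and below $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

\emph{Step 2: the first level.} Let $\nu\ge3$ and $M\ge2\ell_*+6$. Choose $G$ with $G''(s)=(s-\ell_*)_+^{\nu-2}\min\{1,(2-s/M)_+\}$. Then $G(s)\ge c_\nu(s\wedge M-\ell_*)_+^\nu$, and hence $sG''(s)\le C_\nu(1+G(s))$ uniformly in $M$. Taking expectations in \eqref{eq:DG} and using Gronwall's lemma gives $\E\int_\Omega G(\phi_t)\le C_\nu+o(1)$. Thus
\begin{equation}\label{eq:first}
\E\abs{\{(t,x)\in\Omega_T:\phi>M\}}\le C_\nu M^{-\nu}+o(1).
\end{equation}

\emph{Step 3: from one level to the next.} Let $\delta_j=2^{-j}$, $\ell_0=M$ and $\ell_{j+1}=\ell_j+3\delta_j\le2M$. Choose $G_j$ with $G_j=0$ on $(-\infty,\ell_j]$, $G_j'=1$ on $[\ell_j+\delta_j,\infty)$ and $0\le G_j''\le2/\delta_j$. Define
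\begin{align*}
A_j(t)&=\abs{\{(r,x)\in[0,t]\times\Omega:\phi>\ell_j\}},\\
U_j(t)&=\sup_{r\le t}\int_\Omega G_j(\phi_r)\dd x+\int_0^t\!\!\int_{\{\phi_r>\ell_j+\delta_j\}}\abs{\nabla u_r}^p\dd x\dd r .
\end{align*}
We have $(G_j')^2\le4G_j/\delta_j$ and $G_j(s)\ge s-\ell_j-\delta_j$. Using the first bound for $s\le6M$ and the second for $s>6M$, we get $sG_j'(s)^2\lesssim2^jMG_j(s)$. By the Cauchy--Schwarz inequality, the martingale in \eqref{eq:DG} then has quadratic variation at most $C2^jMA_j(t)U_j(t)$. The term with $G_j''$ is at most $C2^jMA_j(t)$. So the inequalities of Burkholder--Davis--Gundy and Young give
\[
\E U_j(\tau)\le C2^jM\,\E A_j(\tau)+o(1)
\]
for every stopping time $\tau\le T$. Take $\tau=\inf\{t:A_j(t)>\varepsilon\}\wedge T$. For all $\varepsilon>0$ and $m\geq1$ we obtain
\begin{equation}\label{eq:leng}
\PP\big(A_j(T)\le\varepsilon,\ U_j(T)>4^jM^{m+1}\varepsilon\big)\le C2^{-j}M^{-m}+o(1).
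\end{equation}

Next let $\theta=1/(d+1)$ and $v=(\phi_t-\ell_j-2\delta_j)_+\wedge\delta_j$. For almost every $t$ we have $v\in W^{1,1}_{0,x}\hookrightarrow L_x^{1/(1-\theta)}$. With \eqref{eq:V} this gives
\[
\delta_j\abs{\{\phi_t>\ell_{j+1}\}}^{1-\theta}\lesssim\norm{\nabla v}_{L^1_x}\lesssim M\int_{\{\phi_t>\ell_j+2\delta_j\}}(1+\abs{\nabla u_t}^p)\dd x .
\]
Also $\abs{\{\phi_t>\ell_{j+1}\}}\le\abs{\{\phi_t>\ell_j+2\delta_j\}}\le U_j(T)/\delta_j$. Integration in time therefore yields
\begin{equation}\label{eq:sob}
A_{j+1}(T)\le CM8^j\,U_j(T)^{1+\theta}.
\end{equation}

\emph{Step 4: iteration.} Put $\varepsilon_j=(M^{2m+4}2^{6j})^{-1/\theta}$. Since $\theta\le\frac12$, for large $M$ and all $j$ we have
\[
CM8^j\big(4^jM^{m+1}\varepsilon_j\big)^{1+\theta}\le CM^{2m+3}2^{6j}\varepsilon_j^{1+\theta}=CM^{-1}\varepsilon_j\le\varepsilon_{j+1}.
\]
By \eqref{eq:leng} and \eqref{eq:sob}, the event $\{A_j(T)\le\varepsilon_j,\,A_{j+1}(T)>\varepsilon_{j+1}\}$ thus has probability at most $C2^{-j}M^{-m}+o(1)$. By \eqref{eq:first} with $\nu=m+(2m+4)/\theta$, we also have $\PP(A_0(T)>\varepsilon_0)\le C_mM^{-m}+o(1)$. Hence, for each $J$,
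\[
\PP(A_J(T)>\varepsilon_J)\le C_mM^{-m}+o(1),
\]
with $C_m$ independent of $J$. The set $E=\{(t,x):\abs{u}^2>2Me^{\kappa T}\}$ does not depend on $n$, and $\abs E\le A_J(T)$ by \eqref{eq:V}. Letting first $n\to\infty$ and then $J\to\infty$, we find $\PP(\norm u^2_{L^\infty(\Omega_T)}>2Me^{\kappa T})\le C_mM^{-m}$. As $m$ is arbitrary, \eqref{eq:bounded} follows.
\end{proof}

\section{Uniqueness and passage to the limit}\label{sec:limit}

\subsection*{Uniqueness}
\begin{prop}[Continuous dependence on the data]\label{prop:stab}
Let $b$ and $\tilde b$ satisfy \textup{(F+)}, or let both satisfy \textup{(P+)}. Let $u$ and $\tilde u$ be any corresponding solutions on the same stochastic basis, with bounded initial data. Then \eqref{eq:stab} holds.
\end{prop}
\begin{proof}
We may assume $M\ge1\vee\norm{u_0}_\infty\vee\norm{\tilde u_0}_\infty$. Let
\[
\tau=\inf\{t:\norm{u_t}_{L^\infty_x}\vee\norm{\tilde u_t}_{L^\infty_x}>M\}\wedge T .
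\]
These norms are lower semicontinuous in $t$. So $\tau$ is a stopping time, both solutions are bounded by $M$ on $[0,\tau]$, and $\tau=T$ on the event in \eqref{eq:stab}.

Take $\mu$ and $\varepsilon_*$ from Lemma~\ref{lem:alg}, and let $f=b_n$. By Proposition~\ref{prop:Z}(a) we can fix $\lambda$, independently of $n$, with $M^2\norm{\chi_t}_{C^3}\le\varepsilon_*\wedge\frac12$. Let $\Lambda\in C_c^\infty(\R^{2N})$ satisfy
\[
\Lambda(y,z)=\abs{y-z}^2\Big(1+\frac{\mu\abs{y+z}^2}{4M^2}\Big)\qquad\text{for }\abs y,\abs z\le M+1,
\]
and put $\Psi_t(y,z)=\Lambda(\psi_t(y),\psi_t(z))$. Note that $\nabla\Lambda$ vanishes at $(\psi_t(0),\psi_t(0))$. By Proposition~\ref{prop:Z} and It\^o's formula, $\Psi$ is admissible with $\Theta$ independent of $n$. Its characteristics are
\[
a=\lambda\nabla\Lambda\cdot(\chi(y),\chi(z))+\frac12\sum_{l=1}^N\nabla^2\Lambda[\mathbf Z_l,\mathbf Z_l],\qquad c_l=\nabla\Lambda\cdot\mathbf Z_l .
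\]
Here $\mathbf Z_l=(Z_l(y),Z_l(z))$ is formed from the $l$-th column of $Z$, and the derivatives of $\Lambda$ are evaluated at $(\psi(y),\psi(z))$.

Let $\abs y,\abs z\le M$. Then $\Psi_t(y,z)$ is comparable to $\abs{y-z}^2$. Express the derivatives of $\Lambda$ in the sum and the difference of its arguments. A derivative that is of order $k\le2$ in the difference is bounded by $C\abs{y-z}^{2-k}$. In $a$ and $c$ it is multiplied by $k$ factors of the form $\chi(y)-\chi(z)$ or $Z_l(y)-Z_l(z)$. Hence $\abs a+\abs c\le C_M\abs{y-z}^2$. Finally, Lemma~\ref{lem:alg} applied to $\chi_t(M\,\cdot)/M$ shows that $\cD\ge0$ on $[0,\tau]\times\Omega$.

Let $X_t=\sup_{r\le t\wedge\tau}\norm{u_r-\tilde u_r}_{L^2_x}^2$. Lemma~\ref{lem:chain}, Corollary~\ref{cor:energy} and the Burkholder--Davis--Gundy inequality give
\[
\E X_t\le C_M\Big(X_0+\int_0^t\E X_r\dd r+\E\Big(X_t\int_0^tX_r\dd r\Big)^{1/2}+\abs{b-b_n}_*+\abs{\tilde b-b_n}_*\Big).
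\]
Apply Young's inequality and Gronwall's lemma, and let $n\to\infty$.
\end{proof}

By Proposition~\ref{prop:bounded}, every solution with bounded initial datum is almost surely bounded. So \eqref{eq:stab} with equal data and $M\to\infty$ proves the uniqueness in Theorem~\ref{thm:main}(1).

\subsection*{Existence}
Recall the solutions $u^n$ with potential $b_n$ from Section~\ref{sec:energy}.

\begin{lemma}\label{lem:limit}
Assume \textup{(F)} or \textup{(P)}. Let $(v^n,w^n)$ have the law of $(u^n,w)$, and suppose that $(v^n,w^n)\to(v,w^\infty)$ in probability in $L^1(\Omega_T)\times C(I)$. Then $v^n\to v$ in probability in $\mathbb X$. If $v$ is adapted on a stochastic basis for $w^\infty$, then it solves \eqref{eq:main} with the path $w^\infty$.
\end{lemma}
\begin{proof}
Put $K^{n,m}=\int_0^\cdot b_m(v^n-w^n)\dd r$ and $K^{\infty,m}=\int_0^\cdot b_m(v-w^\infty)\dd r$. By \eqref{eq:K} and equality of laws, $\E\norm{K^{n,n}-K^{n,m}}_{1-\sigma}^2\le C\abs{b_n-b_m}_*^2$. For fixed $m$, dominated convergence gives $K^{n,m}\to K^{\infty,m}$ in $L^2(\PP;W^{1,2}_tL^2_x)$. Hence
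\[
\limsup_{n\to\infty}\E\norm{K^{n,n}-K^{\infty,m}}_{1-\sigma}^2\le C\abs{b-b_m}_*^2 .
\]
So $(K^{n,n})_n$ and $(K^{\infty,m})_m$ converge in $L^2(\PP;\mathbb K)$ to the same limit $K$. By Lemma~\ref{lem:add}, $v^n=\Gamma(K^{n,n})\to\Gamma(K)$ in probability in $\mathbb X$. Thus $v=\Gamma(K)$ and $\E\cN(v)<\infty$. If $v$ is adapted, then $K=K^b(v)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Uniqueness, \eqref{eq:bounded} and \eqref{eq:stab} have been shown for arbitrary solutions. Both estimates hold for the $u^n$ with uniform constants. So, for $\delta>0$,
\[
\PP\Big(\sup_t\norm{u^n_t-u^m_t}_{L^2_x}>\delta\Big)\le\frac CM+\frac{C_M}{\delta^2}\abs{b_n-b_m}_*,
\]
where we used that the proof of Proposition~\ref{prop:stab} gives \eqref{eq:stab} with $\abs\cdot_*$ in place of $[\![\cdot]\!]$. Hence $(u^n)$ is Cauchy in probability in $C_tL^2_x$. Its limit is adapted to the completed filtration of $w$, and Lemma~\ref{lem:limit} applies.

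(2) The sets $\{\cN\le R\}$ are bounded in $L^p_tW^{1,p}_{0,x}\cap W^{\sigma,2}_tL^2_x$. They are therefore relatively compact in $L^1(\Omega_T)$ by the Aubin--Lions--Simon lemma \cite[Corollary 5]{Si87}. In case (P) we apply Lemma~\ref{lem:limit} to a convergent subsequence.

In case (F) the laws of $(u^n,w,\bar w,B)$ are tight. By Skorokhod's theorem, along a subsequence there are copies converging almost surely to some $(v,w^\infty,\bar w^\infty,B^\infty)$. The last three components have the original joint law, so they satisfy \eqref{eq:MvN}. For each $t$, the increments of $B$ after time $t$ are independent of $(\bar w,u^n|_{[0,t]},B|_{[0,t]})$, and this independence passes to the limit. So $B^\infty$ is a Brownian motion for the usual augmentation of the filtration generated by $\bar w^\infty$ and $(v_s,B^\infty_s)_{s\le t}$. Lemma~\ref{lem:limit} concludes the proof.
\end{proof}

\section{Appendix}

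\subsection*{Verification of Example~\ref{ex:main}}
In (1), scaling gives $\norm{P_\varepsilon b}_\infty\le\norm{P_\varepsilon\abs\cdot^\eta}_\infty=C\varepsilon^{\eta/2}$, so $b\in\cC^\eta$. The condition on $H$ is equivalent to $\eta>1-\frac1{2H}$ and implies $H<\frac14$. Hence (F+) holds. The same argument with $\eta=-N$ proves (2). A bounded function belongs to $\cC^\alpha$ for all $\alpha<0$, which gives the first claim in (3).

For the second claim, let $\varphi\ge0$ be a first Dirichlet eigenfunction of the $p$-Laplacian, with eigenvalue $\lambda_1$. It is bounded. For small $\varepsilon>0$, the function $v^0=\varepsilon t^{1/(1-\beta)}\varphi$ satisfies
\[
\partial_tv^0-\Div S(\nabla v^0)=\frac{(\varepsilon\varphi)^{1-\beta}}{1-\beta}(v^0)^\beta+\lambda_1(v^0)^{p-1}\le b(v^0).
\]
Since $b$ is non-decreasing and bounded, the iterates $v^{n+1}=\Gamma(\int_0^\cdot b(v^n)\dd r)$ are increasing and bounded by the comparison principle. By continuity of $\Gamma$ they converge to a solution $v\ge v^0$. The zero function is another solution.

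\subsection*{Monotone integrable potentials}
Let $b\in L^{2q}(\R^N)$, $q<\infty$, satisfy $(b(y)-b(z))\cdot(y-z)\le0$. Its mollifications $b_n$ have the same property and vanish at infinity. For $e\neq0$, the function $t\mapsto b_n(y+te)\cdot e$ is then monotone and tends to zero as $t\to\pm\infty$. Hence $b_n=0$, and so $b=0$.

\subsection*{Cameron--Martin shifts}
\begin{lemma}\label{lem:CM}
Assume \textup{(F)}. Let $s<t\le T$ and let $G$ be a bounded measurable function on $C([t,T];\R^N)$. Then $g(y,z)=\E_sG(w-y+z\,\kk(\cdot-s))$ is smooth on $\R^N\times\R^N$, and
\[
\abs{\nabla_y^k\nabla_z^lg(y,0)}\le C_{k,l}\,(t-s)^{-kH-l/2}\norm{G(w-y)}_{2|s}.
\]
\end{lemma}
\begin{proof}
Take smooth functions $\phi_1,\phi_2$ on $[0,\infty)$ that vanish near $0$, with $\phi_1=1$ and $\phi_2=\kk$ on $[1,\infty)$. Put
\[
\hat h_i(\tau)=c\int_0^\tau(\tau-r)^{-H-1/2}\phi_i'(r)\dd r .
\]
By the Beta integral we can choose $c$ such that $\int_0^r\kk(r-\tau)\hat h_i(\tau)\dd\tau=\phi_i(r)$ for all $r$. We have $\abs{\phi_i'(r)}\lesssim(1+r)^{H-3/2}$. Splitting the integral at $\tau/2$ gives $\abs{\hat h_i(\tau)}\lesssim(1+\tau)^{-H-1/2}$, so $\hat h_i\in L^2(0,\infty)$.

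With $\varepsilon=t-s$ set $h_1(\tau)=\varepsilon^{-H-1/2}\hat h_1(\frac{\tau-s}\varepsilon)$ and $h_2(\tau)=\varepsilon^{-1}\hat h_2(\frac{\tau-s}\varepsilon)$. Then $\norm{h_1}_{L^2}\lesssim\varepsilon^{-H}$ and $\norm{h_2}_{L^2}\lesssim\varepsilon^{-1/2}$. Let $h=-y'h_1+zh_2$. By \eqref{eq:MvN}, adding $\int_s^\cdot h$ to $B$ changes $w$ on $[t,T]$ into $w-y'+z\,\kk(\cdot-s)$. The Cameron--Martin theorem gives
\[
g(y+y',z)=\E_s\Big[G(w-y)\exp\Big(\int_s^Th\cdot\mathrm dB-\frac12\int_s^T\abs h^2\dd\tau\Big)\Big].
\]
The exponential is independent of $\cF_s$ and is a smooth function of $(y',z)$ with values in $L^2(\PP)$. Its derivative $\nabla_{y'}^k\nabla_z^l$ at the origin is a Wick product of norm at most $C\norm{h_1}_{L^2}^k\norm{h_2}_{L^2}^l$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection*{A dyadic recursion}
\begin{lemma}\label{lem:dyadic}
Let $\gamma\in(\frac12,1)$ and let $\omega\ge0$ satisfy $\omega(h)=O(h^2)$ as $h\to0$. Suppose that $\omega(h)\le h^\gamma$ implies $\omega(2h)\le2\omega(h)+Ch^{2\gamma}$. Then $\omega(h)\le h^\gamma$ for $h\le h_0$, where $h_0>0$ depends only on $C$ and $\gamma$.
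\end{lemma}
\begin{proof}
Let $C'=C/(4^\gamma-2)$ and choose $h_0$ with $C'h_0^\gamma\le1$. The bound $\omega(h)\le C'h^{2\gamma}$ holds for all sufficiently small $h$. If it holds for some $h\le h_0$, then $\omega(2h)\le(2C'+C)h^{2\gamma}=C'(2h)^{2\gamma}$. So it holds for all $h\le h_0$.
\end{proof}

\subsection*{An algebraic inequality}
For $\xi\in\R^{d\times N}$ we denote by $\xi_l\in\R^N$ its rows.

\begin{lemma}\label{lem:alg}
There are $\mu,\varepsilon_*\in(0,1)$, depending only on $p,d,N$, with the following property. Let $\psi=\id+\chi$ with $\norm\chi_{C^3}\le\varepsilon_*$, and put
\[
\Psi(y,z)=\abs{\psi(y)-\psi(z)}^2\Big(1+\frac\mu4\abs{\psi(y)+\psi(z)}^2\Big).
\]
Then for all $\abs y,\abs z\le1$ and all $\xi,\eta\in\R^{d\times N}$,
\[
\cD(\Psi):=\sum_{l=1}^d\nabla^2\Psi(y,z)\big[(S(\xi)_l,S(\eta)_l),(\xi_l,\eta_l)\big]\ge0 .
\]
\end{lemma}
\begin{proof}
We use the coordinates $e=y-z$ and $m=(y+z)/2$. In these coordinates the two vectors become $(\delta S,\bar S)$ and $(\delta\xi,\bar\xi)$, where
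\[
\delta S=S(\xi)-S(\eta),\quad\bar S=\tfrac12(S(\xi)+S(\eta)),\quad\delta\xi=\xi-\eta,\quad\bar\xi=\tfrac12(\xi+\eta).
\]
We may assume $\varrho=\abs\xi+\abs\eta>0$. Put $A=\varrho^{(p-2)/2}\abs{\delta\xi}$ and $Q=\varrho^{p/2}\abs e$. By \eqref{eq:S}, $\delta S:\delta\xi\ge cA^2$ and
\begin{equation}\label{eq:AQ}
\abs{\delta S}\abs{\delta\xi}\lesssim A^2,\qquad\abs e\big(\abs{\delta S}\abs{\bar\xi}+\abs{\bar S}\abs{\delta\xi}\big)\lesssim AQ,\qquad\abs e^2\abs{\bar S}\abs{\bar\xi}\lesssim Q^2 .
\end{equation}
Furthermore,
\[
\bar S:\bar\xi=\tfrac12(\abs\xi^p+\abs\eta^p)-\tfrac14\,\delta S:\delta\xi\ge2^{-p}\varrho^p-CA^2 .
\]

For $\chi=0$ the function is $\Psi^0=\abs e^2(1+\mu\abs m^2)$, with second derivatives
\[
\partial_{ee}\Psi^0=2(1+\mu\abs m^2)\Id,\qquad\partial_{em}\Psi^0=4\mu\,e\otimes m,\qquad\partial_{mm}\Psi^0=2\mu\abs e^2\Id .
\]
Since $\abs m\le1$ and $\abs e\le2$, we get $\cD(\Psi^0)\ge2cA^2-C\mu AQ+2^{1-p}\mu Q^2-C\mu A^2$. By Young's inequality we can fix $\mu$ so small that
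\begin{equation}\label{eq:good}
\cD(\Psi^0)\ge cA^2+2^{-p}\mu\,Q^2 .
\end{equation}

In general put $E=\chi(y)-\chi(z)$ and $\bar\chi=\frac12(\chi(y)+\chi(z))$. Then
\[
\Psi-\Psi^0=E\cdot(2e+E)\big(1+\mu\abs{m+\bar\chi}^2\big)+\mu\abs e^2\,\bar\chi\cdot(2m+\bar\chi).
\]
All derivatives of $E$ and $\bar\chi$ up to order two are bounded by $C\varepsilon_*$. The bound on $\norm\chi_{C^3}$ also gives $\abs{\partial_m^kE}\lesssim\varepsilon_*\abs e$ for $k\le2$. Each summand above has two factors from $\{e,E\}$ and at least one factor from $\{E,\bar\chi\}$. The product rule therefore yields
\[
\abs{\partial_{ee}(\Psi-\Psi^0)}\lesssim\varepsilon_*,\qquad\abs{\partial_{em}(\Psi-\Psi^0)}\lesssim\varepsilon_*\abs e,\qquad\abs{\partial_{mm}(\Psi-\Psi^0)}\lesssim\varepsilon_*\abs e^2 .
\]
By \eqref{eq:AQ}, $\abs{\cD(\Psi)-\cD(\Psi^0)}\lesssim\varepsilon_*(A^2+Q^2)$. For small $\varepsilon_*$ this is absorbed by \eqref{eq:good}.
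\end{proof}

\end{document}
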